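\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title{Dictatorship in Many-Agent Economies with Linear Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of goods without money among agents with linear preferences. With two agents, strategy-proofness and Pareto efficiency are known to force a dictatorship. We prove a dictatorship theorem for any number of agents. Once the number of goods passes a threshold that depends only on the number of agents, every strategy-proof and Pareto efficient mechanism gives the whole endowment to a single agent at each profile. No nonbossiness, continuity or fairness condition is assumed. The same holds for lotteries over indivisible goods. Cake cutting needs no threshold, and there we find all strategy-proof and Pareto efficient mechanisms for any number of agents with positive densities.
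\end{abstract}

\section{Introduction}

Many resources are shared without money. Heirs divide an estate, research groups divide time on equipment, and charities divide donations among local branches. The standard model of such problems gives each agent a value per unit of each good and adds these values up. The same linear model describes lotteries over indivisible goods and, when the goods are intervals, the cutting of a cake.

A designer in this setting would like a mechanism that is Pareto efficient and makes truthful reporting a dominant strategy. Schummer (1997) showed that with two agents the only such mechanisms hand everything to a fixed agent. His theorem is a main reason why work on fair division relaxes one of the two requirements. It is often quoted without the restriction to two agents (for example by Bu and Tao, 2024, and Halpern, Psomas and Zhang, 2026). To our knowledge, however, no dictatorship theorem has been proved from these two axioms for three or more agents with linear preferences.

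The two-agent statement does not carry over literally. Satterthwaite and Sonnenschein (1981) observed that a third agent, who never receives anything, can use her report to decide which of the other two receives everything. The question is therefore whether a strategy-proof and efficient mechanism can ever \emph{split} the endowment. The example also shows why this is difficult. Incentives tie an agent's report to her own bundle, but leave her free to rearrange the bundles of others. After each step of an argument, the goods may be in the hands of a different set of agents.

We show that the endowment is never split when there are sufficiently many goods. For every number of agents $n$ there is a number $m_0(n)$ such that, with at least $m_0(n)$ goods, the strategy-proof and efficient mechanisms are exactly the ``alternating dictatorships.'' In these mechanisms one agent receives everything, and no agent can affect whether she is that agent.

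The proof makes no attempt to describe how reports rearrange the roles of other agents. We record who plays which role at a profile and treat this record as a color. The number of colors does not grow with the number of goods. Ramsey theory then supplies a family of profiles on which the roles stay fixed and which is rich enough to exhibit a conflict between the axioms. We use this device twice. The Hales--Jewett theorem rules out two agents with large bundles. The Halpern--L\"auchli theorem rules out small bundles next to a single large one.

There are three applications. First, the theorem extends to lotteries over indivisible goods, on any domain of strictly increasing utilities that contains the additive ones. Second, a cake can be viewed as any number of goods, so for cake cutting we obtain a characterization with no threshold. Third, the first half of the proof applies to deterministic allocation of indivisible goods. When values are within a bounded ratio, one agent receives all but a bounded number of the goods.

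Our threshold $m_0(n)$ comes from a compactness argument and we do not estimate it. The main theorem makes no claim about economies with fewer goods.

\subsection{Literature Review}

The conflict between incentives and efficiency in exchange economies goes back to Hurwicz (1972). Zhou (1991) proved the two-agent dictatorship theorem for classical preferences, which are strictly convex. He conjectured that with more agents some fixed agent always receives nothing. Kato and Ohseto (2002) refuted this for four or more agents, and conjectured instead that some agent receives everything at each profile. After partial results by Serizawa (2002), Serizawa and Weymark (2003) and Momi (2013), this was proved by Momi (2017) when there are at least as many goods as agents, and by Momi (2020) without that restriction. These theorems use strictly convex preferences. They do not apply to a mechanism defined only on linear preferences, which faces none of the misreports used in their proofs.

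For linear preferences, the closest results are the two-agent theorem of Schummer (1997) and the theorem of Cho and Thomson (2023). Garg and Psomas (2022) revisit the two-agent problem for randomized mechanisms. Cho and Thomson allow any number of agents and show that no strategy-proof and efficient mechanism treats equals equally. Their result does not require many goods, but it leaves open whether unequal divisions are possible. With many goods, we exclude every division.

In cake cutting, Aziz and Ye (2014) show that strategy-proofness and efficiency are incompatible with proportionality, and Tao (2022) removes efficiency from this statement for deterministic two-agent mechanisms. Br\^anzei and Miltersen (2015) prove a dictatorship theorem for deterministic protocols in the Robertson--Webb query model. They do not assume efficiency, and with three or more agents they conclude that some agent receives nothing. We assume efficiency, allow arbitrary direct mechanisms, and conclude that all agents but one receive nothing. For indivisible goods, the many-agent characterizations of P\'apai (2000) and Babaioff and Manaker Morag (2024) assume nonbossiness and neutrality. Our result for that setting has a weaker conclusion and uses neither assumption.

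Several of our tools are standard. Changing reports one agent at a time is used throughout this literature. The alternating sum in Proposition \ref{prop:large} is the classical argument that efficient auctions cannot balance the budget (Green and Laffont, 1979; Holmstr\"om, 1979; Walker, 1980). Goswami, Mitra and Sen (2014) brought auction methods to exchange economies with quasilinear preferences, assuming nonbossiness and continuity when there are more than two agents. In our proof, Ramsey theory does the work of such assumptions.

\section{Preview with Two Agents}\label{sec:preview}

We start with an informal account of the simplest case. There is a pool of $P$ goods that both agents value at $1$ each, and one prize that agent $i$ values at $\beta_i\in[1,2]$. Suppose that both agents receive part of the pool, whatever values they report for the prize.

The pool then acts as money. Efficiency gives the prize to the agent who values it more, so utilities satisfy
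\[
U_1+U_2=P+\max(\beta_1,\beta_2).
\]
Strategy-proofness implies that $U_i$ grows with $\beta_i$ at a rate equal to $i$'s share of the prize. The function $\max(\beta_1,\beta_2)$ grows at the same rate. Hence $U_i-\max(\beta_1,\beta_2)$ does not depend on $\beta_i$. Now consider the alternating sum
\[
\Delta\varphi=\varphi(1,1)-\varphi(1,2)-\varphi(2,1)+\varphi(2,2).
\]
It vanishes when $\varphi$ ignores one of its arguments, so $\Delta U_1=\Delta U_2=\Delta\max=-1$. But the first display gives $\Delta U_1+\Delta U_2=-1$, a contradiction. The same calculation works for any fixed group of two or more agents.

A mechanism can escape this calculation in two ways. First, the group that shares the pool may change as the reports change. Our response is to offer many prizes, and to find a set of prizes whose values can be varied together without changing the group. Second, a single agent may hold the pool while the others hold only slivers. No auction takes place then, because the small agents cannot afford a prize. We need a different argument for this case. Efficiency forces each small agent to shop at prices given by the values of the large agent, and we show that the large agent can gain by misreporting those prices.

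\section{Model}

There is a set $N$ of $n\ge2$ \textbf{agents} and a set $M$ of $m$ divisible \textbf{goods}, with one unit of each. A \textbf{bundle} is a vector $x\in[0,1]^M$. We write $\one$ for the whole endowment and $\zero$ for the empty bundle. An \textbf{allocation} is a list of bundles $(x_i)_{i\in N}$ with $\sum_i x_i=\one$.\footnote{Allowing disposal would change nothing, since an efficient mechanism never uses it.}

A \textbf{linear preference} is given by a vector $v_i\in V=(0,\infty)^M$, and assigns utility $v_i\cdot x$ to the bundle $x$. A \textbf{mechanism} $f$ maps each profile $v\in V^N$ to an allocation. If zero values are also allowed, our results describe the mechanism on the profiles where all values are positive.

\subsection{Notation}

The \textbf{size} of a bundle is $|x|=\sum_{k\in M}x(k)$. An agent is a \textbf{holder} at a profile if her bundle is not $\zero$. A profile is \textbf{split} if it has at least two holders. For $I\subseteq N$, we write $(v_I,b_{-I})$ for the profile in which agents in $I$ report as in $v$ and the rest report as in $b$.

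\subsection{Desiderata}

\begin{definition}
A mechanism $f$ is
\begin{enumerate}
\item \textbf{strategy-proof} if $v_i\cdot f_i(v)\ge v_i\cdot f_i(v_i',v_{-i})$ for all $v$, $i$ and $v_i'$;
\item \textbf{Pareto efficient} if there are no profile $v$ and allocation $x$ with $v_i\cdot x_i\ge v_i\cdot f_i(v)$ for all $i$ and with strict inequality for some $i$;
\item \textbf{nonbossy} if $f_i(v_i',v_{-i})=f_i(v)$ implies $f(v_i',v_{-i})=f(v)$;
\item an \textbf{alternating dictatorship} if at every profile some agent receives $\one$, and $f_i(v)=\one$ implies $f_i(v_i',v_{-i})=\one$ for all $v_i'$.
\end{enumerate}
\end{definition}

We use the same terms, with the obvious changes, in the other environments of Section \ref{sec:applications}.

\section{Characterization Results}

\begin{theorem}\label{thm:main}
For every $n\ge2$ there is a number $m_0(n)$ with the following property. If $m\ge m_0(n)$, a mechanism is strategy-proof and Pareto efficient if and only if it is an alternating dictatorship.
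\end{theorem}

The ``if'' direction holds for every $m$. The agent who receives $\one$ would lose from any reallocation, so the outcome is efficient. No agent can change her own bundle, so no agent gains by lying.

The theorem has two immediate consequences, whose counterparts for classical preferences are due to Momi (2013). The second is Zhou's conjecture for three agents with linear preferences.

\begin{corollary}
Let $m\ge m_0(n)$ and let $f$ be strategy-proof and Pareto efficient. If $f$ is nonbossy, the same agent receives $\one$ at every profile. If $n=3$, some agent receives $\zero$ at every profile.
\end{corollary}

\begin{proof}
No agent can change her own bundle, so a nonbossy $f$ is constant. For $n=3$, suppose that agent $1$ wins at the profiles $(\cdot,b,c)$, agent $2$ at $(a,\cdot,c')$ and agent $3$ at $(a',b',\cdot)$. Consider $(a,b',c)$. If agent $1$ wins there, she also wins at $(a',b',c)$. If agent $2$ does, she also wins at $(a,b,c)$. If agent $3$ does, she also wins at $(a,b',c')$. Each of these profiles already has a different winner.
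\end{proof}

The rest of this section proves the ``only if'' direction, apart from two propositions whose proofs are in the Appendix.

\subsection{Reduction to Bounded Values}

For the applications we allow agents to make reports that are not linear preferences, and we keep only the consequences of the axioms that the proof uses.

\begin{definition}
Let $T_i\supseteq V$ be a set of reports for each agent $i$. A map $f$ from $\prod_iT_i$ to allocations is \textbf{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $v_i\cdot f_i(v_i,b_{-i})\ge v_i\cdot f_i(b)$ for every profile $b$, agent $i$ and $v_i\in V$;
\item $f_i(b)=\one$ implies $f_i(b_i',b_{-i})=\one$ for every $b_i'\in T_i$;
\item at any profile where all holders report in $V$, no group of holders can redistribute their bundles so that each of them strictly gains.
\end{enumerate}
\end{definition}

A strategy-proof and efficient mechanism is admissible with $T_i=V$. In particular, (A2) holds because an agent of type $b_i'$ could obtain $\one$ by reporting $b_i$. Theorem \ref{thm:main} therefore follows from the next statement.

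\begin{theorem}\label{thm:general}
For every $n\ge2$ there is a number $m_0(n)$ such that, if $m\ge m_0(n)$, no admissible map has a split profile.
\end{theorem}

We first pass to values in a bounded range.

\begin{definition}
Let $K\ge1$ and $W=[1,K]^M$. A \textbf{$K$-rule} $g$ assigns a bundle $g_i(w)$ to each agent $i$ at each profile $w\in W^N$, so that
\begin{enumerate}[label=(R\arabic*)]
\item $\sum_ig_i(w)$ is either $\one$ or $\zero$;
\item $w_i\cdot g_i(w)\ge w_i\cdot g_i(w_i',w_{-i})$ for all $i$ and $w_i'\in W$;
\item no group of holders can redistribute their bundles so that each of them strictly gains.
\end{enumerate}
An \textbf{integral $K$-rule} is defined in the same way, except that all bundles, including those in the redistributions in (R3), must lie in $\{0,1\}^M$.
\end{definition}

\begin{lemma}\label{lem:reduce}
If an admissible map has a split profile, then for every $K\ge1$ there is a $K$-rule, with the same agents and goods, that has a split profile.
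\end{lemma}

\begin{proof}
Among the split profiles of the admissible map $f$, choose $b$ to maximize the size of $I=\{i:b_i\in W\}$. Consider a profile $(w_I,b_{-I})$ with $w_I\in W^I$. Suppose that an agent $j\notin I$ receives a bundle other than $\zero$ and $\one$, and change her report to an element of $W$. Her new bundle is not $\zero$ by (A1) and is not $\one$ by (A2). The new profile is split and has more reports in $W$ than $b$ has, a contradiction.

So at each such profile, either an agent outside $I$ receives everything or all holders are in $I$. Put $g_i(w)=f_i(w_I,b_{-I})$ for $i\in I$ and $g_i(w)=\zero$ for $i\notin I$. Then (R1) holds, (R2) follows from (A1), and (R3) follows from (A3). Any $w$ with $w_I=b_I$ is split.
\end{proof}

With bounded values, an agent cannot change the order of magnitude of what she receives or of what she leaves.

\begin{lemma}\label{lem:move}
In a $K$-rule or an integral $K$-rule, suppose that one agent changes her report and her bundle changes from $x$ to $x'$. Then $|x'|\ge|x|/K$ and $|\one-x'|\ge|\one-x|/K$.
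\end{lemma}

\begin{proof}
Let the old and new reports be $w$ and $w'$. By (R2),
\[
K|x'|\ge w'\cdot x'\ge w'\cdot x\ge|x|
\quad\text{and}\quad
K|\one-x'|\ge w\cdot(\one-x')\ge w\cdot(\one-x)\ge|\one-x|. \qedhere
\]
\end{proof}

\subsection{Large Bundles}

\begin{proposition}\label{prop:large}
Let $K\ge2^{n^2}$. There is an integer $C=C(n,K)$, independent of $m$, such that in every $K$-rule and every integral $K$-rule, at most one agent at each profile has a bundle of size $C$ or more.
\end{proposition}

The proof makes the argument of Section \ref{sec:preview} rigorous. We set aside lots of goods at many widely separated sizes, to serve as prizes. At any profile there is a size of lot such that each agent's bundle is either much larger or much smaller. The agents with larger bundles are the bidders, and efficiency makes them compete in an auction with weighted bids. The other agents hold too little to absorb its revenue. We color a profile by the size of lot, the set of bidders and their weights. The Hales--Jewett theorem gives a set of lots on which the bids can be varied without changing the color, and an alternating sum gives a contradiction.

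\subsection{Small Bundles}

\begin{proposition}\label{prop:small}
Let $K\ge\max\{2^{n^2},e^4\}$. There are only finitely many $m$ for which some $K$-rule with $n$ agents and $m$ goods has a split profile.
\end{proposition}

By Proposition \ref{prop:large}, one agent $j$ holds nearly everything. We give each other agent $l$ a separate line of goods. We choose preferences so that efficiency places her bundle near the point $t_l-s_l$ of that line, where $l$ reports $t_l$ and $j$ reports $s_l$. The Halpern--L\"auchli theorem keeps $j$ fixed on arbitrarily fine grids of these parameters. Let $y_l$ be the value to $j$ of $l$'s bundle. In the limit, the incentives of $l$ make $y_l$ independent of $t_l$, while the incentives of $j$ require
\[
\frac{\partial}{\partial s_l}\sum_{h}y_h=(t_l-s_l)\,y_l .
\]
We show that these conditions force every $y_l$ to vanish.

\begin{proof}[Proof of Theorem \ref{thm:general}]
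Take $K=\max\{2^{n^2},e^4\}$, and let $m_0(n)$ exceed all the values of $m$ in Proposition \ref{prop:small}. Apply Lemma \ref{lem:reduce}.
\end{proof}

\section{Characterizations for Specific Environments}\label{sec:applications}

\subsection{Lotteries}

Suppose that the $m$ goods are indivisible and that a mechanism selects a lottery over partitions of them. Each agent has a von Neumann--Morgenstern utility for her own set of goods, strictly increasing under inclusion. The domain of utilities is arbitrary, provided that it contains all additive utilities with positive values. Both axioms refer to expected utility. The following result is a private-goods counterpart of Hylland's (1980) theorem on voting with lotteries. Here not even a random choice of dictator is possible.

\begin{corollary}
If $m\ge m_0(n)$, a lottery mechanism is strategy-proof and Pareto efficient if and only if it is an alternating dictatorship. In particular, at every profile some agent receives all goods with probability one.
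\end{corollary}

\begin{proof}
The ``if'' direction is as before. For the converse, let $f_i(b)(k)$ be the probability that $i$ receives good $k$ at the profile $b$. We check that $f$ is admissible. An additive type $v_i$ has expected utility $v_i\cdot f_i$, which gives (A1). Receiving all goods for sure is the unique best outcome for every type, which gives (A2).

Finally, suppose that all holders are additive and that some group of them has a redistribution as in (A3). Implement the new probabilities by assigning the goods independently. The members of the group gain, the other holders are indifferent, and the remaining agents still receive nothing. This contradicts efficiency. So Theorem \ref{thm:general} applies, and together with (A2) it gives the result.
\end{proof}

\subsection{Cake Cutting}

The cake is $[0,1]$ and an allocation is a partition into measurable sets, with null sets ignored. Each agent values a set by integrating a density that is positive almost everywhere. The domain of densities is arbitrary, provided that it contains all positive step functions, up to normalization. Mechanisms may be random, in which case the axioms refer to expected utility.

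\begin{theorem}
For every number of agents, a cake-cutting mechanism is strategy-proof and Pareto efficient if and only if it is an alternating dictatorship.
\end{theorem}

\begin{proof}
Only necessity needs proof. Divide the cake into $m=m_0(n)$ equal intervals, and read $v\in V$ as the step density proportional to $v(k)$ on interval $k$. For any profile $b$ of densities, let $f_i(b)(k)$ be the expected fraction of interval $k$ that agent $i$ receives.

The utility of type $v_i\in V$ is proportional to $v_i\cdot f_i$, which gives (A1). Every type attains her highest utility exactly when $f_i=\one$, which gives (A2). Any list of fractions can be realized by cutting the intervals. So when all holders report in $V$, a redistribution as in (A3) would be a Pareto improvement. Hence $f$ is admissible, and Theorem \ref{thm:general} and (A2) give the result.
\end{proof}

\subsection{Indivisible Goods}

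Now let the goods be indivisible and the mechanism deterministic, with preferences in $V$. Efficiency is weaker here, since only integral allocations are compared, and the endowment can be split. For example, when $m\ge n$ the first agent can take her best $m-n+1$ goods and each other agent in turn one good, with ties resolved in favor of later agents (compare P\'apai, 2000). When values are within a bounded ratio, no mechanism can depart much further from dictatorship.

\begin{theorem}
For all $n\ge2$ and $R\ge1$ there is a number $C'$, independent of $m$, with the following property. Let $f$ be a strategy-proof and Pareto efficient mechanism for indivisible goods. At every profile where each agent's largest value is at most $R$ times her smallest, some agent receives all but at most $C'$ goods.
\end{theorem}

\begin{proof}
Let $K=\max\{R,2^{n^2}\}$, and let $c_i$ be agent $i$'s smallest value at the given profile. Then $g(w)=f(c_1w_1,\dots,c_nw_n)$ is an integral $K$-rule, and the given profile corresponds to an element of $W^N$. By Proposition \ref{prop:large} we may take $C'=(n-1)\,C(n,K)$.
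\end{proof}

\section{Conclusion and Future Directions}

When goods are numerous, adding agents does not ease the conflict between incentives and efficiency for linear preferences. Additional agents can influence who the dictator is, but the endowment is never shared.

Our results leave three matters unresolved. We have not determined the smallest valid threshold $m_0(n)$, and our proof is unlikely to give a good bound on it. We have not described mechanisms at profiles where some values are zero. For indivisible goods, we do not know whether the constant $C'$ can be taken to be $n-1$, or whether the bound on the ratio of values can be dropped.

The method may be useful in other problems where nonbossiness has been assumed for tractability. Its main requirement is that the relevant effect of one agent's report on the others can be summarized by a bounded number of colors.

\appendix
\section{Appendix}

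\subsection{Preliminary Observations}

We use two classical partition theorems.

\begin{lemma}[Hales and Jewett, 1963]\label{lem:HJ}
For every finite alphabet $\Sigma$ and finite set of colors there is an integer $D$ with the following property. For every coloring of the words in $\Sigma^D$ there are a nonempty set $S$ of positions and a choice of letters outside $S$, such that the $|\Sigma|$ words obtained by writing one common letter in all positions of $S$ have the same color.
\end{lemma}

\begin{lemma}[Halpern and L\"auchli, 1966; see also Todorcevic, 2010, Chapter 3]\label{lem:HL}
Let $\mathcal T$ be a rooted, finitely branching tree of height $\omega$ with no leaves, and color $\mathcal T^d$ with finitely many colors. There are nodes $u_1,\dots,u_d$ of equal depth and sets $A_1,\dots,A_d\subseteq\mathcal T$ such that $A_1\times\dots\times A_d$ is monochromatic and, for each child of $u_h$, the set $A_h$ contains that child or one of its descendants.
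\end{lemma}

We need the second theorem in the following known form. Let $\mathbb D$ be the set of dyadic rationals in $(0,1)$. A \textbf{$\delta$-net} of an interval $U$ is a finite set $A\subseteq U\cap\mathbb D$ such that every point of $U$ is within $\delta$ of $A$.

\begin{lemma}\label{lem:nets}
For every finite coloring of $\mathbb D^d$ there are a color and nonempty open intervals $U_1,\dots,U_d\subseteq(0,1)$ such that, for every $\delta>0$, there are $\delta$-nets $A_h$ of $U_h$ whose product has that color throughout.
\end{lemma}

\begin{proof}
Suppose not. Say that an open dyadic interval of length $2^{-p}$ has depth $p$. There are finitely many colors and finitely many $d$-tuples of intervals of depth $p$. So there is $p^+>p$ such that none of these tuples has $2^{-p^+}$-nets with a monochromatic product. Let $\mathcal T$ be the tree of intervals of depths $0,0^+,(0^+)^+,\dots$, ordered by reverse inclusion. Color a tuple of intervals by the color of its tuple of midpoints, and apply Lemma \ref{lem:HL}. Let $p$ be the common depth of the intervals $u_h$. Keep one element of $A_h$ inside each child of $u_h$. Their midpoints form a $2^{-p^+}$-net of $u_h$, and the product of these nets is monochromatic, a contradiction.
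\end{proof}

\subsection{Proof of Proposition \ref{prop:large} (Large bundles)}

\paragraph{Step 1: Constants.}
Put $T=n^2$ and $\eta=2^{-n-2}$. Choose an integer $L\ge2$ so large that $\rho=2^{1/L}$ satisfies $\rho-1\le\eta$ and $2-2/\rho\le\eta$. Let $\mathcal E=\{\rho^0,\rho^1,\dots,\rho^{TL}\}$, which is contained in $[1,K]$.

There is an integer $\kappa$ with the following property. If $2\le r\le n$ and $u_1,\dots,u_r,u_1',\dots,u_r'\in\mathcal E$ satisfy $\prod_hu_h'>\prod_hu_h$, then there are positive integers $c_1,\dots,c_r\le\kappa$ with
\begin{equation}\label{eq:trade}
u_h'c_h>u_{h+1}c_{h+1}\qquad\text{for all } h \text{ modulo } r .
\end{equation}
Indeed, let $\gamma=(\prod_h u_h'/\prod_h u_h)^{1/r}>1$. The recursion $c_{h+1}=c_hu_h'/(\gamma u_{h+1})$ closes up after $r$ steps and gives a positive real solution. A nearby rational solution can be scaled to integers, and there are only finitely many cases.

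A \emph{letter} is an array $a=(a_{it})_{i\in N,\,1\le t\le T}$ with $a_{it}\in\{0,\dots,tL\}$. A \emph{color} is a tuple $(I,J,t,\alpha)$ with $J\subseteq I\subseteq N$, $1\le t\le T$ and $\alpha\in\{0,\dots,TL\}^J$. Let $D$ be given by Lemma \ref{lem:HJ} for these letters and colors. Put $\nu=\kappa(TD+1)$ and choose an integer $\Lambda>\nu$ with $\eta\Lambda\ge nK(3D+1)$. Define
\[
Q_t=\Lambda^{T+2-t},\qquad \theta_t=3DQ_t\qquad(1\le t\le T+1),\qquad C=\theta_1 .
\]
These constants depend only on $n$ and $K$. For $t\le T$ they satisfy
\begin{equation}\label{eq:scales}
\frac{\theta_t}{nK}\ge\theta_{t+1},\qquad
D\sum_{t'=t}^{T}Q_{t'}+\nu<\theta_t,\qquad
n(\theta_{t+1}+\nu)\le\frac{\eta Q_t}{K}.
\end{equation}

Suppose, for a contradiction, that two agents have bundles of size at least $C$ at some profile $b\in W^N$ of a $K$-rule or integral $K$-rule $g$. Then $m\ge2\theta_1$. So we can choose disjoint sets of goods $M_{t,d}$ with $|M_{t,d}|=Q_t$, for $1\le t\le T$ and $1\le d\le D$. Call $M_{t,d}$ a \emph{lot of level $t$}. The remaining goods form a single lot of level $0$. There are $TD+1$ lots in all.

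Each word $w=(w^1,\dots,w^D)$ prescribes a report $v_i^w\in W$ for each agent $i$. It has value $1$ on each good of level $0$ and value $\rho^{w^d_{it}}$ on each good of $M_{t,d}$.

\paragraph{Step 2: A profile for each word.}
Fix a word $w$. We find $J\subseteq I\subseteq N$ with $|J|\ge2$ and a level $1\le t\le T$ such that, at the profile $(v^w_I,b_{-I})$,
\begin{equation}\label{eq:gap}
|g_i|\ge\theta_t\ \text{ for } i\in J,\qquad |g_i|<\theta_{t+1}\ \text{ for } i\notin J .
\end{equation}

We maintain a set $I$ and an index $p$ such that two agents have size at least $\theta_p$ at $(v^w_I,b_{-I})$. Start with $I=\emptyset$ and $p=1$. The sizes of the other $n-2$ agents cannot meet all of the $n-1$ disjoint intervals $[\theta_{t+1},\theta_t)$ with $p\le t\le p+n-2$. Choose a $t$ in this range whose interval contains no agent's size, and let $J$ be the set of agents of size at least $\theta_t$. Then \eqref{eq:gap} holds and $|J|\ge2$. If $J\subseteq I$, stop.

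Otherwise, add an agent $i\in J\setminus I$ to $I$, which changes her report to $v^w_i$. Before the change, her bundle and its complement both had size at least $\theta_t$. By Lemma \ref{lem:move}, both now have size at least $\theta_t/K$. By (R1) the complement is held by the other agents. Hence $i$ and some other agent have size at least $\theta_t/(nK)\ge\theta_{t+1}$, and we continue with $p=t+1$.

At most $n$ agents are added, and each addition raises $p$ by at most $n-1$. So the procedure stops, and throughout it $t\le1+n(n-1)+(n-2)<T$.

\paragraph{Step 3: Weights.}
Consider the profile found in Step 2. Every $i\in J$ makes her prescribed report, so she has a single value $\rho^{e_i(X)}$ for the goods of each lot $X$. Say that $i$ \emph{stocks} $X$ if she holds a total of at least $\kappa$ units of it. We claim that there are integers $(\alpha_i)_{i\in J}$ with
\begin{equation}\label{eq:difference}
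\alpha_i-\alpha_l\le e_i(X)-e_l(X)\qquad\text{whenever } i,l\in J \text{ and } i \text{ stocks } X .
\end{equation}
A system of difference constraints with integer bounds has an integer solution unless the bounds around some simple cycle have a negative sum. Such a cycle would consist of distinct agents $i_1,\dots,i_r\in J$ and lots $X_h$ stocked by $i_h$, with
\[
\prod_h\rho^{e_{i_{h+1}}(X_h)}>\prod_h\rho^{e_{i_h}(X_h)} .
\]
Take integers $c_h\le\kappa$ as in \eqref{eq:trade}, with $u_h=\rho^{e_{i_h}(X_h)}$ and $u_h'=\rho^{e_{i_{h+1}}(X_h)}$. Let each $i_h$ pass $c_h$ units of $X_h$ to $i_{h+1}$. This is feasible, also in the integral case, and every agent on the cycle strictly gains. That contradicts (R3) and proves the claim.

Normalize so that $\min_{i\in J}\alpha_i=0$. Each $i\in J$ holds at most $\nu$ units in lots that she does not stock. By \eqref{eq:gap} and the second inequality in \eqref{eq:scales}, she therefore stocks a lot of level below $t$. Applying \eqref{eq:difference} to this lot and an agent $l$ with $\alpha_l=0$ gives
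\begin{equation}\label{eq:alpha}
0\le\alpha_i\le(t-1)L .
\end{equation}
Put $\lambda_i=\rho^{-\alpha_i}\le1$ and call $\lambda_iv_i^w$ the \emph{weighted values} of $i$. Then \eqref{eq:difference} says that an agent in $J$ stocks a lot only if her weighted value for it is the highest in $J$.

Give the word $w$ the color $(I,J,t,\alpha)$, making any choices above in a fixed way.

\paragraph{Step 4: An auction.}
Apply Lemma \ref{lem:HJ}. Let $S$ be the resulting set of positions and $(I,J,t,\alpha)$ the common color. Put $G=\bigcup_{d\in S}M_{t,d}$ and $Q=|G|\ge Q_t$.

For $(k_i)_{i\in J}\in\{0,\dots,L\}^J$, consider the letter with $a_{it}=\alpha_i+k_i$ for $i\in J$ and all other entries zero. It is a valid letter by \eqref{eq:alpha}. Write it in the positions of $S$ to get a word $w$, and take the profile $(v_I^w,b_{-I})$. There, agent $i\in J$ has weighted value $\beta_i=\rho^{k_i}$ for each good of $G$. We have thus obtained a profile for every vector of \emph{bids} $\beta\in\{1,\rho,\dots,\rho^L=2\}^J$. Changing $\beta_i$ changes only the report of agent $i$, and only on $G$. Properties \eqref{eq:gap} and \eqref{eq:difference} hold at all these profiles with the same $J$, $t$ and $\alpha$.

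For $i\in J$, let $U_i(\beta)$ be $\lambda_i$ times her utility, and let $q_i(\beta)$ be the amount of $G$ that she holds. Call a quantity of goods \emph{stray} if it is held by an agent outside $J$, or by an agent in $J$ who does not stock its lot. By \eqref{eq:gap} and \eqref{eq:scales}, the total stray quantity is at most $\eta Q/K$. Everything else is held by agents of $J$ with the highest weighted value for it. Weighted values are at most $K$, so
\begin{equation}\label{eq:welfare}
\Bigl|\sum_{i\in J}U_i(\beta)-P-Q\max_{i\in J}\beta_i\Bigr|\le\eta Q ,
\end{equation}
where $P$ is the sum of the highest weighted values of the goods outside $G$. The number $P$ does not depend on $\beta$. For the same reason, $q_i(\beta)\le\eta Q$ if some other bid exceeds $\beta_i$, and $q_i(\beta)\ge(1-\eta)Q$ if $\beta_i$ exceeds all other bids.

Fix $i\in J$, fix the other bids in $\{1,2\}$, and drop them from the notation. For bids $\beta_i<\beta_i'$, (R2) gives
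\[
(\beta_i'-\beta_i)\,q_i(\beta_i)\le U_i(\beta_i')-U_i(\beta_i)\le(\beta_i'-\beta_i)\,q_i(\beta_i').
\]
If some other bid is $2$, we pass from $1$ to $2$ through $2/\rho$ and obtain
\[
0\le U_i(2)-U_i(1)\le q_i(2/\rho)+(2-2/\rho)Q\le2\eta Q .
\]
If all other bids are $1$, we pass through $\rho$ and obtain
\[
Q\ge U_i(2)-U_i(1)\ge(2-\rho)\,q_i(\rho)\ge(1-2\eta)Q .
\]
In both cases $U_i-Q\max_l\beta_l$ changes by at most $2\eta Q$ in absolute value when $\beta_i$ goes from $1$ to $2$.

Let $r=|J|$ and $\Delta\varphi=\sum_{\beta\in\{1,2\}^J}(-1)^{|\{i:\beta_i=2\}|}\varphi(\beta)$. The highest bid is $2$ at every corner except $(1,\dots,1)$, so $\Delta\max_l\beta_l=-1$. Pairing the corners that differ only in coordinate $i$ gives $|\Delta U_i+Q|\le2^r\eta Q$ for each $i\in J$. From \eqref{eq:welfare} we get $|\sum_{i\in J}\Delta U_i+Q|\le2^r\eta Q$. Together these imply
\[
(r-1)Q\le(r+1)2^r\eta Q\le\frac{r+1}{4}\,Q ,
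\]
which is false for $r\ge2$. \qed

\subsection{Proof of Proposition \ref{prop:small} (Small bundles)}

Let $C=C(n,K)$. Suppose that for infinitely many $m$ there is a $K$-rule $g^m$ with $m$ goods and a split profile $b^m$.

\paragraph{Step 1: A family of reports.}
For each large $m$, divide the goods into regions $M_k$, $k\in N$, each with at least $\lfloor m/n\rfloor$ goods. Label the goods of each region by equally spaced points $z$ running from $-1$ to $1$. There are numbers $\varepsilon_m\to0$ such that every point of $[-1,1]$ is within $\varepsilon_m$ of at least $nC$ labels of each region. We keep only those $m$ for which $\varepsilon_m\le1$ and $m\ge nC$.

For $\tau=(\tau_{ik})\in\mathbb D^{N\times N}$, let $v_i^\tau$ assign to the good with label $z$ in region $M_k$ the value
\[
\begin{cases}
\exp(3+\tau_{ii}z-z^2/2)&\text{if }k=i,\\
\exp(1+\tau_{ik}z)&\text{if }k\ne i .
\end{cases}
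\]
These values lie in $[1,e^4]$, so $v_i^\tau\in W$. The report $v_i^\tau$ depends only on row $i$ of $\tau$.

Fix $m$ and $\tau$. Start at $b^m$ with $I=\emptyset$. While there is a holder $i\notin I$, add her to $I$ and change her report to $v_i^\tau$. By Lemma \ref{lem:move}, her new bundle is neither $\zero$ nor $\one$, so by (R1) the profile remains split. We end at a split profile $(v_I^\tau,b^m_{-I})$ all of whose holders are in $I$. Since $m\ge nC$, some agent $j\in I$ has size at least $C$ there. By Proposition \ref{prop:large}, all other agents have size less than $C$. Define the color $\chi_m(\tau)=(I,j)$.

\paragraph{Step 2: The location of the small bundles.}
At this profile, let $l\in I\setminus\{j\}$ and $\zeta=\tau_{ll}-\tau_{jl}\in[-1,1]$. We claim that
\begin{equation}\label{eq:location}
\text{every good held by $l$ lies in $M_l$ and has a label within $\varepsilon_m$ of $\zeta$.}
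\end{equation}
On region $M_l$,
\begin{equation}\label{eq:ratio}
\log\frac{v^\tau_l}{v^\tau_j}=2+\frac{\zeta^2}{2}-\frac{(z-\zeta)^2}{2},
\end{equation}
while on every other region this logarithm is at most $1$. The agents other than $j$ hold less than $nC$ units in total. So $j$ holds part of a good in $M_l$ whose label is within $\varepsilon_m$ of $\zeta$. At that good the logarithm is at least $3/2$, and the ratio $v_l^\tau/v_j^\tau$ is strictly higher than at any good excluded by \eqref{eq:location}. If $l$ held part of an excluded good, a small exchange of the two goods would benefit both $l$ and $j$. This contradicts (R3), so \eqref{eq:location} holds.

\paragraph{Step 3: Fixing the roles.}
There are finitely many colors and countably many $\tau$. Pass to a subsequence of the $m$ along which $\chi_m(\tau)$ is eventually constant for every $\tau$. Apply Lemma \ref{lem:nets} to the limiting coloring. We obtain a color $(I,j)$, open intervals $U_{ik}$, and for each positive integer $p$ a family of $(1/p)$-nets $A^p_{ik}$ of $U_{ik}$ whose product has that color. Let $H=I\setminus\{j\}$. This set is nonempty because the profiles are split.

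For each $p$ choose $m$ in the subsequence so large that
\begin{itemize}
\item $\chi_m(\tau)=(I,j)$ for every $\tau$ in the finite set $\prod_{i,k}A^p_{ik}$, and
\item $\varepsilon=\varepsilon_m$ is at most $1/p$ and at most the distance between any two distinct points of any one net $A^p_{ik}$.
\end{itemize}
For $l\in H$ write $s_l=\tau_{jl}$ and $t_l=\tau_{ll}$, and fix the remaining entries of $\tau$ at arbitrary points of their nets. Each pair $(s,t)$ with $s_l\in A^p_{jl}$ and $t_l\in A^p_{ll}$ now determines a profile $(v_I^\tau,b^m_{-I})$. Changing $s$ changes only the report of $j$, and changing $t_l$ changes only the report of $l$. Let $Y^p_l(s,t)$ be the value of $l$'s bundle at this profile, measured by $j$'s report.

We record two incentive constraints. First, agent $j$ receives the complement of the bundles of $H$, so by (R2) her true report minimizes their total value to her. On $M_l$, her values at $s$ are $\exp((s_l-s_l')z)$ times her values at $s'$. With \eqref{eq:location} this gives
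\begin{equation}\label{eq:ICj}
\sum_{l\in H}Y_l^p(s,t)\le\sum_{l\in H}Y_l^p(s',t)\exp\bigl((s_l-s_l')(t_l-s_l')+\varepsilon\bigr).
\end{equation}

Second, let $t'$ differ from $t$ only in coordinate $l$, and put $\zeta=t_l-s_l$. By \eqref{eq:ratio}, the utility of $l$ at $(s,t)$ is at most $\exp(2+\zeta^2/2)\,Y_l^p(s,t)$. If she reports $t_l'$ instead, then by \eqref{eq:location} she receives only goods of $M_l$ with $|z-\zeta|\le|t_l-t_l'|+\varepsilon$. So (R2) and \eqref{eq:ratio} give
\begin{equation}\label{eq:ICl}
Y_l^p(s,t)\ge\exp\Bigl(-\tfrac12\bigl(|t_l-t_l'|+\varepsilon\bigr)^2\Bigr)\,Y_l^p(s,t').
\end{equation}
Consecutive points of $A^p_{ll}$ are at a distance $\delta$ with $\varepsilon\le\delta\le2/p$, and for them the factor in \eqref{eq:ICl} is at least $\exp(-2\delta^2)$. These distances sum to at most $1$. Multiplying along the net, we get
\begin{equation}\label{eq:flat}
Y_l^p(s,t)\ge e^{-4/p}\,Y_l^p(s,t')\qquad\text{whenever $t$ and $t'$ differ only in coordinate $l$.}
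\end{equation}

\paragraph{Step 4: Passing to the limit.}
For $\sigma\in\{0,1\}^H$, let $t^{\sigma,p}$ have coordinate $l$ equal to $\min A^p_{ll}$ if $\sigma_l=0$ and to $\max A^p_{ll}$ if $\sigma_l=1$. Write $U_{ll}=(a_l,a_l+d_l)$, where $d_l>0$. Then $t_l^{\sigma,p}\to a_l+d_l\sigma_l$ as $p\to\infty$.

Let $Z_p$ be the maximum of $\sum_{l\in H}Y_l^p(s,t^{\sigma,p})$ over all $\sigma$ and all $s\in\prod_{l\in H}A^p_{jl}$. It is positive because the profiles are split. For each $s$ in the open box $U=\prod_{l\in H}U_{jl}$, choose points $s^p\in\prod_{l\in H}A^p_{jl}$ converging to $s$. Fix one nonprincipal ultrafilter on the positive integers and take limits along it:
\[
y_l(s,\sigma)=\lim_p\frac{Y_l^p(s^p,t^{\sigma,p})}{Z_p}\in[0,1],\qquad B(s,\sigma)=\sum_{l\in H}y_l(s,\sigma)\in[0,1].
\]
These functions have three properties.
\begin{enumerate}[label=(\alph*)]
\item The number $y_l(s,\sigma)$ does not depend on $\sigma_l$. This follows from \eqref{eq:flat}, applied in both directions.
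\item For all $s,s'\in U$ and all $\sigma$, by \eqref{eq:ICj},
\[
B(s,\sigma)\le\sum_{l\in H}y_l(s',\sigma)\exp\bigl((s_l-s_l')(a_l+d_l\sigma_l-s_l')\bigr).
\]
\item For every $s\in U$, $\sum_\sigma B(s,\sigma)\ge e^{-2}$. To see this, apply \eqref{eq:ICj} with a maximizer defining $Z_p$ on the left and $s^p$ on the right. Every exponent is at most $2$.
\end{enumerate}

\paragraph{Step 5: The contradiction.}
By (b), $B(s,\sigma)\le\exp(\|s-s'\|_\infty)B(s',\sigma)$. Since $B\le1$, each function $B(\cdot,\sigma)$ is Lipschitz. By Rademacher's theorem, the set $\Omega\subseteq U$ of points where all of them are differentiable is dense in $U$. The inequality in (b) is an equality at $s=s'$. So at a point $s'\in\Omega$, its two sides have the same gradient in $s$. That is,
\begin{equation}\label{eq:envelope}
\frac{\partial B}{\partial s_l}(s,\sigma)=(a_l+d_l\sigma_l-s_l)\,y_l(s,\sigma)\qquad(s\in\Omega,\ l\in H).
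\end{equation}

Every function of $\sigma\in\{0,1\}^H$ is a multilinear polynomial in a unique way. For $F\subseteq H$, let $\hat y_l(s,F)$ and $\hat B(s,F)$ be the coefficients of $\prod_{h\in F}\sigma_h$ in $y_l(s,\cdot)$ and $B(s,\cdot)$. By (c), some coefficient $\hat y_l(s,F)$ with $s\in\Omega$ is nonzero. Choose $l\in H$, $s^*\in\Omega$ and $F\subseteq H$ with $\hat y_l(s^*,F)\ne0$ and with $|F|$ as large as possible. By (a), $l\notin F$.

By the maximality of $|F|$,
\[
\hat B(s,F\cup\{l\})=\sum_{h\in H}\hat y_h(s,F\cup\{l\})=0\qquad\text{for all } s\in\Omega .
\]
The left side is a fixed linear combination of the continuous functions $B(\cdot,\sigma)$, so it vanishes on all of $U$. Now compare the coefficients of $\prod_{h\in F\cup\{l\}}\sigma_h$ on the two sides of \eqref{eq:envelope} at $s^*$. Since $y_l$ does not involve $\sigma_l$, we obtain
\[
0=\frac{\partial\hat B}{\partial s_l}(s^*,F\cup\{l\})=d_l\,\hat y_l(s^*,F)\ne0 .
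\]
This contradiction completes the proof. \qed

\section*{References}
{\footnotesize
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Aziz, H., and C. Ye (2014): ``Cake Cutting Algorithms for Piecewise Constant and Piecewise Uniform Valuations,'' \emph{Proceedings of WINE}.
\item Babaioff, M., and N. Manaker Morag (2024): ``On Truthful Mechanisms without Pareto-efficiency: Characterizations and Fairness,'' arXiv:2411.11131.
\item Br\^anzei, S., and P. B. Miltersen (2015): ``A Dictatorship Theorem for Cake Cutting,'' \emph{Proceedings of IJCAI}.
\item Bu, X., and B. Tao (2024): ``Truthful and Almost Envy-Free Mechanism of Allocating Indivisible Goods: the Power of Randomness,'' arXiv:2407.13634.
\item Cho, W. J., and W. Thomson (2023): ``Strategy-proofness in Private Good Economies with Linear Preferences: An Impossibility Result,'' \emph{Games and Economic Behavior}, 142, 1012--1017.
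\item Garg, R., and A. Psomas (2022): ``Efficient Mechanisms without Money: Randomization Does Not Let You Escape from Dictatorships,'' working paper.
\item Goswami, M. P., M. Mitra, and A. Sen (2014): ``Strategy Proofness and Pareto Efficiency in Quasilinear Exchange Economies,'' \emph{Theoretical Economics}, 9, 361--381.
\item Green, J., and J.-J. Laffont (1979): \emph{Incentives in Public Decision-Making}. North-Holland.
\item Hales, A. W., and R. I. Jewett (1963): ``Regularity and Positional Games,'' \emph{Transactions of the American Mathematical Society}, 106, 222--229.
\item Halpern, D., A. Psomas, and S. Zhang (2026): ``Truthful Fair Division under Stochastic Valuations,'' arXiv:2602.12359.
\item Halpern, J. D., and H. L\"auchli (1966): ``A Partition Theorem,'' \emph{Transactions of the American Mathematical Society}, 124, 360--367.
\item Holmstr\"om, B. (1979): ``Groves' Scheme on Restricted Domains,'' \emph{Econometrica}, 47, 1137--1144.
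\item Hurwicz, L. (1972): ``On Informationally Decentralized Systems,'' in \emph{Decision and Organization}, ed. by C. B. McGuire and R. Radner. North-Holland.
\item Hylland, A. (1980): ``Strategy Proofness of Voting Procedures with Lotteries as Outcomes and Infinite Sets of Strategies,'' working paper, University of Oslo.
\item Kato, M., and S. Ohseto (2002): ``Toward General Impossibility Theorems in Pure Exchange Economies,'' \emph{Social Choice and Welfare}, 19, 659--664.
\item Momi, T. (2013): ``Note on Social Choice Allocation in Exchange Economies with Many Agents,'' \emph{Journal of Economic Theory}, 148, 1237--1254.
\item Momi, T. (2017): ``Efficient and Strategy-proof Allocation Mechanisms in Economies with Many Goods,'' \emph{Theoretical Economics}, 12, 1267--1306.
\item Momi, T. (2020): ``Efficient and Strategy-proof Allocation Mechanisms in Many-agent Economies,'' \emph{Social Choice and Welfare}, 55, 325--367.
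\item P\'apai, S. (2000): ``Strategyproof Multiple Assignment Using Quotas,'' \emph{Review of Economic Design}, 5, 91--105.
\item Satterthwaite, M. A., and H. Sonnenschein (1981): ``Strategy-proof Allocation Mechanisms at Differentiable Points,'' \emph{Review of Economic Studies}, 48, 587--597.
\item Schummer, J. (1997): ``Strategy-proofness versus Efficiency on Restricted Domains of Exchange Economies,'' \emph{Social Choice and Welfare}, 14, 47--56.
\item Serizawa, S. (2002): ``Inefficiency of Strategy-proof Rules for Pure Exchange Economies,'' \emph{Journal of Economic Theory}, 106, 219--241.
\item Serizawa, S., and J. A. Weymark (2003): ``Efficient Strategy-proof Exchange and Minimum Consumption Guarantees,'' \emph{Journal of Economic Theory}, 109, 246--263.
\item Tao, B. (2022): ``On Existence of Truthful Fair Cake Cutting Mechanisms,'' \emph{Proceedings of the ACM Conference on Economics and Computation}.
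\item Todorcevic, S. (2010): \emph{Introduction to Ramsey Spaces}. Princeton University Press.
\item Walker, M. (1980): ``On the Nonexistence of a Dominant Strategy Mechanism for Making Optimal Public Decisions,'' \emph{Econometrica}, 48, 1521--1540.
\item Zhou, L. (1991): ``Inefficiency of Strategy-proof Allocation Mechanisms in Pure Exchange Economies,'' \emph{Social Choice and Welfare}, 8, 247--254.
\end{list}
}

\end{document}
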